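# A short proof of the Hopf quiver classification of bicovariant calculi on a finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majid and Tao proved that bicovariant differential calculi on a finite group, without the surjectivity axiom, are classified by Hopf digraph-quiver triples. We prove this directly from the definitions. One use of the Leibniz rule gives a criterion for a linear map to respect a calculus. This criterion and one choice of basis give the whole theorem, over any field and in any dimension. No Hopf module theorem, crossed modules or earlier classification is used.

## 1. Previous results and what is new

Woronowicz [8] introduced bicovariant calculi on a Hopf algebra $A$ under the axiom that the forms $f\,df'$ span the bimodule. With that axiom, calculi on a finite set correspond to digraphs [4]. Bicovariant calculi on a finite group then correspond to unions of nontrivial conjugacy classes (see [1, §2]).

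Majid and Tao dropped the axiom. Their main classification theorem [7, Theorem 3.3] describes the resulting bicovariant calculi on a finite group in terms of the Hopf quivers of Cibils and Rosso [3]. I know of two earlier arguments.

* **The proof in [7].** It starts from the classification of generalised calculi on an arbitrary Hopf algebra by crossed-module morphisms $A^+\to\Lambda^1$ [6, Theorem 2.5], which rests on the structure theorem for Hopf bimodules. It translates these morphisms into group data [7, Lemma 3.1] and checks the covariance of quiver calculi by a separate computation [7, Proposition 3.2]. It then transports objects and isomorphisms through $A\otimes\Lambda^1$.
* **The proof in the preprint [5, Proposition 6.5].** That proposition states the normal form but not the bijection of isomorphism classes. Its proof first applies the classification of generalised calculi on finite sets [5, Proposition 2.1, Corollaries 2.2 and 2.3]. It then uses the classification of surjective bicovariant calculi to identify a Cayley digraph. The arrows so obtained must still be adapted to the group action.

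**What is new is the proof.** It uses none of these classifications and builds no intermediate model, because the quiver is a basis of the given bimodule. Covariance, the normal form and the description of isomorphisms all follow from one short lemma. The restriction $\operatorname{char}k\ne2$ made in [7] is not needed, and infinite multiplicities are allowed.

The elementary ingredients have earlier sources:

* The forms $\delta_x\,d\delta_y$ come from [4], and covariance is read as symmetry under translations in [1].
* The bigraded picture of Hopf bimodules is used in [2, 3].
* Formula (4) below is obtained by a case analysis in [5, Proposition 2.1].
* Taking the distinguished form as the first basis vector is Majid and Tao's idea.

Section 2 states the theorem, and Section 3 contains the entire proof. Sections 4 and 5 are supplements.

## 2. The theorem

Let $k$ be a field and $G$ a finite group with identity $e$. Let $A=k(G)$ be the algebra of functions on $G$. It has a basis of orthogonal idempotents $\delta_x$ with sum $1$, and coproduct $\Delta\delta_x=\sum_{gh=x}\delta_g\otimes\delta_h$.

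**Calculi.** A *calculus* is an $A$-bimodule $\Omega$ with a linear map $d:A\to\Omega$ such that $d(ff')=(df)f'+f\,df'$.

A *bicovariant calculus* also has commuting coactions $\Delta_L:\Omega\to A\otimes\Omega$ and $\Delta_R:\Omega\to\Omega\otimes A$. These are bimodule maps, with $A$ acting on the targets through $\Delta$, and they satisfy
$$\Delta_Ld=(\mathrm{id}\otimes d)\Delta,\qquad \Delta_Rd=(d\otimes\mathrm{id})\Delta.$$
An *isomorphism* of bicovariant calculi is a bimodule isomorphism commuting with $d$, $\Delta_L$ and $\Delta_R$.

**Triples.** Let $R$ be a cardinal-valued class function on $G$. The coloured Hopf quiver $Q=Q(G,R)$ has vertex set $G$ and arrows $a^i_{x,y}:x\to y$. The colour $i$ runs through $1,\dots,R(x^{-1}y)$. For each infinite cardinal we use a fixed index set of that size containing $1$. Write $kQ_1$ for the span of all arrows, and $kQ_{x,y}$ for the span of those from $x$ to $y$. The *canonical right action* of $G$ is
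$$a^i_{x,y}*g=a^i_{g^{-1}x,\;g^{-1}y}.$$

Let $\bar C\subseteq G\setminus\{e\}$ be a conjugation-stable set on which $R\ge1$. Call the arrows $a^1_{x,y}$ with $x^{-1}y\in\bar C$ *marked*. They form a Cayley digraph $\bar Q\subseteq Q$. As in the proof of [7, Theorem 3.3], $\bar C$ is part of the data and may be smaller than the support of $R$.

A *Hopf digraph-quiver triple* $T=(\bar Q\subseteq Q,*)$ consists of these data and a linear left action $*$ of $G$ on $kQ_1$ such that:

* **(T1)** $h*kQ_{x,y}=kQ_{xh^{-1},\,yh^{-1}}$;
* **(T2)** $h*a^1_{x,y}=a^1_{xh^{-1},\,yh^{-1}}$ for every marked arrow;
* **(T3)** the left action commutes with the canonical right action.

An *isomorphism* between triples with the same $R$ and $\bar C$ is a linear bijection of $kQ_1$ that preserves each $kQ_{x,y}$, fixes each marked arrow, and intertwines the left and right actions. Triples with different $R$ or $\bar C$ are not isomorphic.

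The *quiver calculus* $\Omega(T)$ is $kQ_1$ with
$$f\,a^i_{x,y}\,f'=f(x)f'(y)\,a^i_{x,y},\qquad df=\sum_{x^{-1}y\in\bar C}\bigl(f(y)-f(x)\bigr)\,a^1_{x,y},\tag{1}$$
$$\Delta_L\omega=\sum_g\delta_g\otimes(\omega*g),\qquad \Delta_R\omega=\sum_h(h*\omega)\otimes\delta_h.\tag{2}$$
Here $d$ is the commutator with the sum of the marked arrows, so it satisfies the Leibniz rule.

**Theorem** (Majid–Tao [7, Proposition 3.2 and Theorem 3.3]).

1. *For every triple $T$, the calculus $\Omega(T)$ is bicovariant.*
2. *Every bicovariant calculus on $k(G)$ is isomorphic to some $\Omega(T)$.*
3. *The isomorphisms $\Omega(T)\to\Omega(T')$ are exactly the isomorphisms $T\to T'$.*

*Hence $T\mapsto\Omega(T)$ induces a bijection from isomorphism classes of triples to isomorphism classes of bicovariant calculi.*

Finite-dimensional calculi correspond to finite-valued $R$, which is the setting of [7].

## 3. The proof

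### A criterion for maps

A permutation $\sigma$ of the set $G$ acts on $A$ by $\sigma\delta_x=\delta_{\sigma x}$, so that $(\sigma f)(\sigma x)=f(x)$. Say that a linear map $\varphi:\Omega\to\Omega'$ between calculi *lies over* $\sigma$ if
$$\varphi(f\omega f')=(\sigma f)\,\varphi(\omega)\,(\sigma f'),\qquad \varphi(df)=d'(\sigma f)\tag{3}$$
for all $f,f'\in A$ and $\omega\in\Omega$.

For any calculus put
$$\Omega_{x,y}=\delta_x\Omega\,\delta_y,\qquad \theta_{x,y}=\delta_x(d\delta_y)\delta_y\in\Omega_{x,y}.$$
Then $\Omega=\bigoplus_{x,y}\Omega_{x,y}$, and $f\omega f'=f(x)f'(y)\,\omega$ for $\omega\in\Omega_{x,y}$.

Differentiating $f\delta_y=f(y)\delta_y$ gives $(df)\delta_y=(f(y)-f)\,d\delta_y$. Multiply by $\delta_x$ on the left and by $\delta_y$ on the right, and sum over $x,y$:
$$df=\sum_{x,y}\bigl(f(y)-f(x)\bigr)\,\theta_{x,y}.\tag{4}$$
In particular $df$ has no component in $\Omega_{x,x}$. Taking $f=\delta_x$ gives $\theta_{x,x}=0$.

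**Lemma.** *A linear map $\varphi:\Omega\to\Omega'$ lies over $\sigma$ if and only if, for all $x,y$,*
$$\varphi(\Omega_{x,y})\subseteq\Omega'_{\sigma x,\sigma y}\qquad\text{and}\qquad\varphi(\theta_{x,y})=\theta'_{\sigma x,\sigma y}.\tag{5}$$

*Proof.* Given (3), apply $\varphi$ to the definitions of $\Omega_{x,y}$ and $\theta_{x,y}$ to get (5). Conversely, assume (5). For $\omega\in\Omega_{x,y}$, both sides of the first equation in (3) equal $f(x)f'(y)\varphi(\omega)$. By (4), both sides of the second equal $\sum_{x,y}(f(y)-f(x))\,\theta'_{\sigma x,\sigma y}$. ∎

### Bicovariance as a group action

The group $\Gamma=G\times G$ permutes $G$ by $(g,h)x=gxh^{-1}$. In these terms
$$\Delta f=\sum_g\delta_g\otimes(g^{-1},e)f=\sum_h(e,h)f\otimes\delta_h.$$

Any linear maps $\Delta_L:\Omega\to A\otimes\Omega$ and $\Delta_R:\Omega\to\Omega\otimes A$ can be written uniquely in the form (2). Now compare coefficients of the $\delta$'s in the axioms.

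The two maps are commuting coactions exactly when $\omega*g$ and $h*\omega$ are commuting right and left actions. These combine into an action
$$(g,h)\,\omega=h*\omega*g^{-1}$$
of $\Gamma$. The remaining axioms for $\Delta_L$ become (3) for the elements $(g^{-1},e)$. Those for $\Delta_R$ become (3) for the elements $(e,h)$.

So, by the Lemma, *a bicovariant calculus is a calculus with a linear action of $\Gamma$ such that*
$$\gamma\,\Omega_{x,y}=\Omega_{\gamma x,\gamma y},\qquad \gamma\,\theta_{x,y}=\theta_{\gamma x,\gamma y}\qquad(\gamma\in\Gamma;\ x,y\in G).\tag{6}$$
The inclusion in (5) is an equality here because it also holds for $\gamma^{-1}$.

### Proof of the Theorem

**Part 1.** By (1), the calculus $\Omega(T)$ has $\Omega_{x,y}=kQ_{x,y}$. Its form $\theta_{x,y}$ is the marked arrow $x\to y$ if $x^{-1}y\in\bar C$, and is $0$ otherwise. The condition $x^{-1}y\in\bar C$ is $\Gamma$-invariant.

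By (T3), $\Gamma$ acts on $\Omega(T)$. Condition (6) holds for $\gamma=(g,e)$ by the definition of the canonical action, and for $\gamma=(e,h)$ by (T1) and (T2). These elements generate $\Gamma$.

**Part 2.** Let $\Omega$ be bicovariant, and put
$$R(c)=\dim\Omega_{e,c},\qquad \bar C=\{c:\theta_{e,c}\ne0\}\subseteq G\setminus\{e\}.$$
Both are conjugation-invariant, by (6) with $\gamma=(g,g)$.

Choose a basis $(a^i_{e,c})_i$ of each $\Omega_{e,c}$, with $a^1_{e,c}=\theta_{e,c}$ when $c\in\bar C$. Translate it by setting
$$a^i_{x,xc}=(x,e)\,a^i_{e,c}.$$
By (6) these vectors form a basis of $\Omega_{x,xc}$, so $\Omega=kQ_1$ as a bimodule. The right action is canonical by construction.

By (6) again, the marked arrows are exactly the nonzero $\theta_{x,y}$. Hence (4) is the differential in (1). The left action satisfies (T1) and (T2) by (6) with $\gamma=(e,h)$, and it satisfies (T3) because the coactions commute. Thus $\Omega=\Omega(T)$ for a triple $T$.

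**Part 3.** Apply the Lemma with $\sigma=\mathrm{id}$. A linear bijection $\Omega(T)\to\Omega(T')$ is a bimodule map commuting with $d$ exactly when it sends each $\Omega_{x,y}$ onto $\Omega'_{x,y}$ and each $\theta_{x,y}$ to $\theta'_{x,y}$. Equivalently, $R=R'$, $\bar C=\bar C'$, and the map preserves each $kQ_{x,y}$ and each marked arrow. By (2), it commutes with the coactions exactly when it intertwines the two actions. ∎

## 4. Two remarks

**The surjective case follows.** By (4), the forms $f\,df'$ span the same space as the marked arrows. So a calculus is surjective exactly when $Q=\bar Q$, and then (T2) determines the left action. This recovers the classification by conjugation-stable subsets of $G\setminus\{e\}$, which was an input to the proof in [5].

**The other reading of "isomorphic".** We required isomorphisms to respect both coactions, as the proof in [7] does. The definitions in [7] can also be read more weakly: an isomorphism of calculi ignores the coactions, and an isomorphism of triples intertwines only the left actions. The bijection holds under this reading too, because on both sides the classes are then determined exactly by $(R,\bar C)$.

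For calculi, this follows from (1) and the proof of Part 3. For two triples with the same $(R,\bar C)$ and left actions $*$ and $*'$, define
$$\varphi(\omega)=x^{-1}*'(x*\omega)\qquad(\omega\in kQ_{x,y}).$$
By (T1) and (T2), $\varphi$ is a bijection of each $kQ_{x,y}$ that fixes the marked arrows. It intertwines the left actions, since
$$\varphi(h*\omega)=(hx^{-1})*'(x*\omega)=h*'\varphi(\omega).$$

## 5. The companion theorems

Three variants of the Theorem appear in [7, Theorems 3.6, 3.9 and 3.13]. The choice of basis in Part 2 handles them as well. It also shows where their statements in the arXiv version need adjusting.

Let $kG$ be the group algebra of any group. A Hopf bimodule over $kG$ is a bigraded space $\Omega=\bigoplus\Omega_{x,y}$ with commuting left and right $G$-actions such that $g\,\Omega_{x,y}\,h=\Omega_{gxh,gyh}$. The coactions send $\omega\in\Omega_{x,y}$ to $x\otimes\omega$ and $\omega\otimes y$.

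As in Part 2, $\dim\Omega_{e,c}$ is a class function of $c$. Any bases $(a^i_{e,c})_i$ of these spaces give a Hopf quiver basis $a^i_{x,xc}=x\,a^i_{e,c}$ of $\Omega$, on which the left action preserves colours. In each variant it remains to say which bases to choose.

### Codifferentials on $kG$

A bicovariant codifferential is a bimodule map $\iota:\Omega\to kG$ such that
$$\Delta\iota(\omega)=\iota(\omega)\otimes y+x\otimes\iota(\omega)\qquad(\omega\in\Omega_{x,y}).$$
The coefficients of $z\otimes z$ show that $\iota(\omega)$ is supported on $\{x,y\}$. Applying the counit shows that its coefficients sum to zero. So the displayed equation is equivalent to
$$\iota(\omega)=\vartheta(\omega)\,(y-x)$$
for a unique functional $\vartheta$ on $\Omega$ that vanishes on every $\Omega_{x,x}$.

By uniqueness, $\iota$ is a bimodule map exactly when $\vartheta$ is invariant under both actions. Likewise, a Hopf bimodule isomorphism preserves $\iota$ exactly when it preserves $\vartheta$.

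Let $\bar C$ be the conjugation-stable set of $c$ for which $\vartheta\ne0$ on $\Omega_{e,c}$. For these $c$, choose a basis of $\Omega_{e,c}$ in which $\vartheta$ is the first coordinate. Then $\vartheta$ is $1$ on marked arrows and $0$ on all others. This proves [7, Theorem 3.6] with one correction: *the actions and isomorphisms must be required to preserve this functional, in place of the set of marked arrows.*

The correction is necessary. Let $G=\langle t\rangle$ be infinite cyclic, acting on $V=ku\oplus kv$ by $ut=u+v$ and $vt=v$. Put $\Omega=kG\otimes V$, with $x\otimes V$ in bidegree $(x,xt)$, and set
$$g(x\otimes w)h=gxh\otimes wh,\qquad \vartheta(x\otimes u)=1,\qquad \vartheta(x\otimes v)=0.$$
The functional is invariant, so it defines a bicovariant codifferential. If both actions permuted the marked arrows, the marked arrow $e\to t$ would be $e\otimes w$ with $wt=w$ and $\vartheta(e\otimes w)=1$. This is impossible, because $wt=w$ forces $w\in kv$.

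### Inner differentials on $kG$

Here $dg=\theta g-g\theta$ for some $\theta\in\Omega$, and bicovariance says that $dg\in\Omega_{g,g}$. Taking $(g,g)$-components, we may replace $\theta$ by its component in $\Omega_{e,e}$. Conversely, every $\theta\in\Omega_{e,e}$ gives a bicovariant calculus. If $d\ne0$, choose $a^1_{e,e}=\theta$. This is the normal form of [7, Theorem 3.9].

### Coinner codifferentials on $k(G)$

Now $G$ is finite and $\Omega$ is a Hopf bimodule over $k(G)$. In the notation (2), a coinner codifferential has the form
$$\iota(\omega)=\sum_h\vartheta(h*\omega-\omega*h)\,\delta_h$$
for a functional $\vartheta$ on $\Omega$. Bicovariance says that $\iota$ is a bimodule map. So $\iota$ kills $\Omega_{x,y}$ for $x\ne y$, and
$$\iota(\omega)=\vartheta(x*\omega-\omega*x)\,\delta_x\qquad(\omega\in\Omega_{x,x}).$$
Only the restriction of $\vartheta$ to $\Omega_{e,e}$ appears here. Conversely, every functional supported on $\Omega_{e,e}$ gives such a bimodule map. If $\iota\ne0$, choose a basis of $\Omega_{e,e}$ in which $\vartheta$ is the first coordinate. This is the normal form of [7, Theorem 3.13].

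In the last two cases the zero map is covered by also allowing $\theta=0$ or $\vartheta=0$. The bijections of isomorphism classes need no further argument, since [7] defines two such quiver data to be isomorphic precisely when their calculi are.
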